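\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[body={15.5cm,21cm}, top=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\os}{\bar{\sigma}}
\begin{document}
\title{Doubly Reflected BSDEs with General Obstacles under $G$-expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a doubly reflected BSDE driven by $G$-Brownian motion, with Lipschitz generator, has a solution. For arbitrary obstacles $L\le U$ in $S_G^\beta(0,T)$, the penalized equations converge to the only process lying between all subsolutions and all supersolutions. This process solves the equation if and only if some supersolution stays below $U$. In particular, every semimartingale upper obstacle with suitable moments is admissible. Mokobodzki's condition is not sufficient, and for Markovian obstacles the parabolic class $C^{1,1}$ is the exact threshold. The proofs rest on the uniform continuity of processes in $S_G^\beta(0,T)$, a truncated penalty and a martingale form of the Skorokhod condition.
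\end{abstract}

\textbf{Key words}: $G$-expectation, doubly reflected BSDE, Mokobodzki's condition, penalization

\textbf{MSC-classification}: 60H10, 60H30, 60G40

\section{Introduction}
Backward stochastic differential equations (BSDEs) reflected at one obstacle were introduced in \cite{EKPPQ}, and those reflected at two obstacles in \cite{CK}. They describe the values of optimal stopping problems and Dynkin games, and hence the prices of American and game options. On the Wiener space one knows exactly when they can be solved. The equation
\begin{equation}\label{intro}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)ds-\int_t^TZ_sdB_s+(A_T-A_t),\qquad L\le Y\le U,
\end{equation}
with $A=A^+-A^-$ subject to the Skorokhod condition $\int_0^T(Y-L)dA^+=\int_0^T(U-Y)dA^-=0$, has a square integrable solution if and only if a square integrable semimartingale passes between $L$ and $U$ (see \cite{CK,PX}). This is Mokobodzki's condition. For strictly separated obstacles a locally integrable solution always exists \cite{HH}.

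Our aim is to answer the same question when $B$ is a $G$-Brownian motion \cite{P}, that is, when its volatility is uncertain. A $G$-BSDE contains a nonincreasing $G$-martingale $K$ (see \cite{HJPS}), so the last term of \eqref{intro} is formally $A=A^+-A^--K$. With a lower obstacle alone, $A^+$ and $-K$ act in the same direction, and the problem was solved in \cite{LPSH}. With an upper obstacle, $A^-$ and $-K$ can cancel, and the equation gives no bound on either of them.

For this reason the known results restrict $U$. Li and Peng \cite{LP} take $U$ to be a $G$-It\^o process and show that penalization produces the largest solution. Li and Song \cite{LS} treat two obstacles when $U$ is a generalized $G$-It\^o process, and obtain uniqueness from an \emph{approximate Skorokhod condition}. Li and Ning \cite{LN} weaken the hypothesis, and Li, Luo and Zhu \cite{LLZ} allow quadratic generators. Second order BSDEs with an upper obstacle are studied in \cite{MPP,MPZ}. To our knowledge, all existence results for $G$-BSDEs keep an It\^o-type representation of $U$. This is already an obstruction for the payoff $(k-B_t)^++\delta$ of a callable put, whose decomposition contains a local time.

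We settle the question for Lipschitz generators. First, we replace the approximate Skorokhod condition by an exact one:
\begin{equation}\label{MS}
-\int_0^\cdot(Y-L)dA\ \text{ is a $G$-submartingale},\qquad \int_0^\cdot(U-Y)dA\ \text{ is nondecreasing}.
\end{equation}
Its two halves define subsolutions and supersolutions. For \emph{any} obstacles in $S_G^\beta(0,T)$, exactly one process lies between these two families, and it is the limit of the penalized equations (Theorem \ref{envelope}). Next, the reflected equation has a solution, in our sense or in that of \cite{LS}, if and only if some supersolution stays below $U$ (Theorem \ref{main}). This holds whenever $U$ is a semimartingale with moments of order greater than two, with no condition on $L$ beyond $L\le U$. Finally, the classical criterion fails. There is an obstacle $U_t=h(t,B_t)$, with $h$ as close to the parabolic class $C^{1,1}$ as we wish, for which no solution exists, although a constant strictly separates $L$ from $U$ (Theorem \ref{markov}).

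The method comes from the supermartingale decomposition theorem of Li, Peng and Song \cite{LPS}. Monotone convergence is not available under $G$-expectation, and they proved the convergence of a penalization scheme from the uniform continuity of processes in $S_G^\beta(0,T)$. Their argument uses a uniform bound on the martingale integrands, which in our problem comes from a bound on $A^-$ and is not available in general. We use uniform continuity instead to build barriers from time averages of the obstacles. When $U$ is a semimartingale, the same barriers show that the penalty can be capped by the derivative of an average, whose integral is controlled by the variation of $U$. Capped penalties go back to \cite{LeS}, and squeezing a game value between sub- and supersolutions is in the spirit of \cite{BS}.

Section 2 fixes the notation and proves two lemmas on processes of finite variation. Section 3 contains the main theorems and the link with Dynkin games. Section 4 treats Markovian obstacles.

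\section{Preliminaries}
\subsection{$G$-expectation and $G$-BSDEs}
We refer to \cite{P,HJPS} for the material of this subsection. Fix $T>0$, let $B$ be the canonical process on $\Omega_T=C_0([0,T];\mathbb R)$, and let
\[
G(r)=\tfrac12(\os^2r^+-\us^2r^-),\qquad 0<\us\le\os .
\]
We write $\E$ and $\E_t$ for the $G$-expectation and its conditional version. By \cite{DHP}, there is a weakly compact set $\mathcal P$ of probability measures such that $\E=\sup_{P\in\mathcal P}E_P$. We use this formula for all nonnegative Borel variables. Under each $P\in\mathcal P$, $B$ is a martingale with $\us^2dt\le d\langle B\rangle_t\le\os^2dt$, and the classical stochastic calculus applies. Relations between random variables are meant $P$-a.s.\ for all $P\in\mathcal P$.

For a process $X$, put $X^*=\sup_t|X_t|$ and $w_\ve(X)=\sup_{|t-s|\le\ve}|X_t-X_s|$. The spaces $L_G^p(\Omega_t)$, $S_G^p$, $H_G^p$ and $M_G^p$ are the usual completions under the norms
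\[
\|\zeta\|_p=\E[|\zeta|^p]^{1/p},\quad \|X\|_{S^p}=\|X^*\|_p,\quad \|Z\|_{H^p}=\Big\|\Big(\int_0^TZ_s^2ds\Big)^{1/2}\Big\|_p,\quad \E\Big[\int_0^T|\eta_s|^pds\Big]^{1/p}.
\]
A process with $X_t\in L_G^1(\Omega_t)$ is a $G$-submartingale if $\E_s[X_t]\ge X_s$ for $s\le t$. This property is preserved by limits in $L_G^1$, and by adding a nondecreasing process with values in $L_G^1(\Omega_t)$.

\begin{lemma}[{\cite[Lemma 3.7]{LPS}}]\label{uc}
If $X\in S_G^p$ with $p>1$, then $\|w_\ve(X)\|_p\to0$ as $\ve\to0$.
\end{lemma}

Conversely, a continuous process with $X_t\in L_G^p(\Omega_t)$ and $\|w_\ve(X)\|_p\to0$ belongs to $S_G^p$, being the limit of its delayed piecewise linear interpolations. Hence $S_G^p$ is stable under Lipschitz maps, running suprema and delays, and $X^*,w_\ve(X)\in L_G^p(\Omega_T)$. For $X\in S_G^p$ we set $X_s=X_0$ for $s<0$, and
\[
X^\ve_t=\frac1\ve\int_{t-\ve}^tX_sds,\qquad \dot X^\ve_t=\frac{X_t-X_{t-\ve}}\ve .
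\]
Both processes are in $S_G^p$. With $|X|_T$ the total variation of $X$ on $[0,T]$, we have
\begin{equation}\label{avg}
|X^\ve-X|\le w_\ve(X),\qquad |\dot X^\ve|\le w_\ve(X)/\ve,\qquad \int_0^T|\dot X^\ve_t|dt\le|X|_T .
\end{equation}

We fix $\beta>2$ and two generators $f,g$ such that:
\begin{description}
\item[(H1)] $f(\cdot,y,z),\,g(\cdot,y,z)\in M_G^\beta$ for all $y,z\in\mathbb R$;
\item[(H2)] $f$ and $g$ are Lipschitz in $(y,z)$, uniformly in $(t,\omega)$.
\end{description}
Write $F_t(X,Z)=\int_0^tf(s,X_s,Z_s)ds+\int_0^tg(s,X_s,Z_s)d\langle B\rangle_s$, and choose $\kappa>0$ with
\[
|dF(X,Z)-dF(X',Z')|\le\kappa(|X-X'|+|Z-Z'|)dt .
\]

\begin{theorem}[\cite{HJPS,S11}]\label{gbsde}
Let $1<p\le\beta$ and $\xi\in L_G^p(\Omega_T)$. The $G$-BSDE
\[
y_t=\xi+F_T(y,z)-F_t(y,z)-\int_t^Tz_sdB_s-(K_T-K_t)
\]
has a unique solution such that $K$ is a nonincreasing $G$-martingale with $K_0=0$, and $y,K\in S_G^\alpha$, $z\in H_G^\alpha$ for all $1<\alpha<p$. If $F(0,0)=0$, then $\|y\|_{S^\alpha}\le C\|\xi\|_p$.
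\end{theorem}

For $0\le\zeta\in L_G^p(\Omega_T)$ with $p>2$, let $R(\zeta)$ be the first component of the solution with terminal value $\zeta$, $f=\kappa(|y|+|z|)$ and $g=0$. It is positively homogeneous in $\zeta$, and $R_t(\zeta)\ge\E_t[\zeta]$. Therefore
\begin{equation}\label{R}
\|R(\zeta)\|_{S^\alpha}\le C\|\zeta\|_p\ \ (\alpha<p),\qquad\text{and}\qquad X\le R(\zeta)\ \text{ if $X\in S_G^2$ and }\sup_tX_t\le\zeta .
\end{equation}

\subsection{Some results on processes of finite variation}
For $p\ge2$, let $\V^p$ be the space of $V\in S_G^p$ with $V_0=0$ and $\||V|_T\|_p<\infty$. The Jordan components of $V$ are not required to be in $S_G^p$; by \cite[Corollary 7.2]{S26} they need not be. Our semimartingales are the elements of
\[
\I^p=\Big\{X_0+\int_0^\cdot Z_sdB_s+V:\ X_0\in\mathbb R,\ Z\in H_G^p,\ V\in\V^p\Big\}.
\]
For $p\le\beta$, every $X\in\I^p$ can be written in exactly one way as
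\[
X_t=X_0-F_t(X,Z^X)+\int_0^tZ^X_sdB_s-A^X_t,\qquad Z^X\in H_G^p,\quad A^X\in\V^p .
\]

\begin{lemma}\label{int}
Let $V\in\V^2$ and $0\le X\in S_G^2$. Then $\int_0^tXdV\in L_G^1(\Omega_t)$, and the following hold.
\begin{description}
\item[(i)] If $V$ is a $G$-submartingale, so is $\int XdV$.
\item[(ii)] If $\int XdV$ is a $G$-submartingale and $X'\in S_G^2$ satisfies $0\le X'\le X$, then $\int X'dV$ is a $G$-submartingale.
\item[(iii)] If $V^j\to V$ in $S_G^2$ and $\sup_j\||V^j|_T\|_2<\infty$, then $\|\int XdV^j-\int XdV\|_{S^1}\to0$.
\end{description}
\end{lemma}
\begin{proof}
Let $X^\pi$ be the left-point step approximation of $X$ along a partition of mesh $\ve$. Then
\[
\Big\|\int(X-X^\pi)dV\Big\|_{S^1}\le\|w_\ve(X)\|_2\,\||V|_T\|_2 ,
\]
which tends to zero by Lemma \ref{uc}. This gives the first assertion. It also gives (iii), which is clear for $X^\pi$. For (i), on each cell $t_i\le s\le t\le t_{i+1}$ we have $\E_s[X_{t_i}(V_t-V_s)]=X_{t_i}\E_s[V_t-V_s]\ge0$. So $\int X^\pi dV$ is a $G$-submartingale by the tower property, and we pass to the limit.

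For (ii), put $N=\int XdV$ and $\theta=X'/(X+\delta)$ with $\delta>0$. Then $\theta\in S_G^2$ and $0\le\theta\le1$. As before, $\int\theta^\pi dN$ is a $G$-submartingale. For every $M>0$,
\[
\Big\|\int(\theta-\theta^\pi)dN\Big\|_{S^1}\le\big(M\|w_\ve(\theta)\|_2+\|(X^*-M)^+\|_2\big)\||V|_T\|_2 .
\]
Letting $\ve\to0$ and then $M\to\infty$, we see that $\int\theta dN$ is a $G$-submartingale. It differs from $\int X'dV$ by at most $\delta|V|_T$, and $\delta$ is arbitrary.
\end{proof}

\begin{lemma}\label{closed}
Let $2\le\alpha\le\beta$, and let $X^j\in\I^\alpha$ converge to $X$ in $S_G^\alpha$. Suppose that $A^{X^j}=V^{j,+}-V^{j,-}$, where $V^{j,\pm}\in\V^\alpha$ are nondecreasing and $\sup_j\|V^{j,-}_T\|_\alpha<\infty$. Then $\sup_j\|V_T^{j,+}\|_\alpha<\infty$, $X\in\I^\alpha$, and $A^{X^j}\to A^X$ in $S_G^\alpha$.
\end{lemma}
\begin{proof}
Let $X',X''\in\I^\alpha$, and let $D,\hat Z,\hat A$ be the differences of their components. It\^o's formula gives
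\[
\us^2\int_0^T\hat Z^2ds\le D_T^2+2\kappa\int_0^T|D|(|D|+|\hat Z|)ds+2D^*|\hat A|_T+2\Big|\int_0^TD\hat ZdB\Big| .
\]
By the Burkholder--Davis--Gundy, H\"older and Young inequalities,
\begin{equation}\label{Zest}
\|\hat Z\|_{H^\alpha}^2\le C\|D\|_{S^\alpha}\big(\|D\|_{S^\alpha}+\||\hat A|_T\|_\alpha\big).
\end{equation}
Applied to $X^j$ and $0$, this yields $\|Z^{X^j}\|^2_{H^\alpha}\le C(1+\|V^{j,+}_T\|_\alpha)$. The equation of $X^j$ at time $T$ yields $\|V_T^{j,+}\|_\alpha\le C(1+\|Z^{X^j}\|_{H^\alpha})$. So both sequences are bounded, and \eqref{Zest} shows that $Z^{X^j}$ converges in $H_G^\alpha$. Hence $A^{X^j}$ converges in $S_G^\alpha$. The limit is in $\V^\alpha$ by Fatou's lemma under each $P$.
\end{proof}

\section{Reflected $G$-BSDEs and their envelopes}
The terminal value and the obstacles are subject to one assumption only:
\begin{description}
\item[(H3)] $L,U\in S_G^\beta$, $\xi\in L_G^\beta(\Omega_T)$, $L\le U$ and $L_T\le\xi\le U_T$.
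\end{description}
The next definition makes sense for all obstacles in $S_G^2$.

\begin{definition}\label{def}
A process $X\in\I^2$ is
\begin{itemize}
\item a \emph{subsolution} for $(\xi,L,U)$ if $X\le U$, $X_T\le\xi$ and $-\int(X-L)^+dA^X$ is a $G$-submartingale;
\item a \emph{supersolution} for $(\xi,L,U)$ if $X\ge L$, $X_T\ge\xi$ and $\int(U-X)^+dA^X$ is nondecreasing;
\item a \emph{solution} if it is both. We say that it has order $\alpha$ if $X\in\I^\alpha$.
\end{itemize}
\end{definition}

\begin{remark}\label{ASC}
(i) If $\us=\os$, a continuous submartingale of finite variation is nondecreasing, and \eqref{MS} is the Skorokhod condition. One-obstacle conditions of this kind appear in \cite{LPSH,LP}.

(ii) Following \cite{LS}, call $X\in\I^\alpha$ an \emph{ASC solution of order $\alpha$} if $L\le X\le U$, $X_T=\xi$, and there are nondecreasing processes $A^{j,\pm}$ and nonincreasing $G$-martingales $K^j$ in $\V^\alpha$ such that
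\begin{gather*}
\sup_j\|A_T^{j,+}+A_T^{j,-}-K^j_T\|_\alpha<\infty,\qquad A^{j,+}-A^{j,-}-K^j\to A^X\ \text{ in }S_G^\alpha,\\
\Big\|\int_0^T(X-L)dA^{j,+}+\int_0^T(U-X)dA^{j,-}\Big\|_{\alpha/2}\to0 .
\end{gather*}
\end{remark}

For $m,n\ge1$ and a \emph{cap} $c$, which is either $+\infty$ or a nonnegative element of $S_G^\beta$, consider the $G$-BSDE
\begin{equation}\label{pen}
\begin{split}
y_t&=\xi+F_T(y,z)-F_t(y,z)-\int_t^Tz_sdB_s+(A^y_T-A^y_t),\qquad A^y=A^+-A^--K,\\
A^+_t&=\int_0^tm(L_s-y_s)^+ds,\qquad A^-_t=\int_0^t\min\{n(y_s-U_s)^+,c_s\}ds .
\end{split}
\end{equation}
By Theorem \ref{gbsde} it has a unique solution, which is in $\I^\alpha$ for all $2\le\alpha<\beta$. We denote it by $y^{m,n}$ when $c=+\infty$.

\begin{theorem}\label{envelope}
Assume (H1)--(H3). There is exactly one $Y\in S_G^2$ which lies above every subsolution and below every supersolution. We call it the \emph{envelope}. It satisfies $L\le Y\le U$ and $Y_T=\xi$. For $2\le\alpha<\beta$ we have $Y\in S_G^\alpha$ and
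\begin{equation}\label{rate}
\|Y-y^{m,n}\|_{S^\alpha}\le C\big(\|w_{1/m}(L)\|_\beta+\|w_{1/n}(U)\|_\beta+(m\wedge n)^{1/\beta-1}\big),
\end{equation}
with $C$ independent of $m,n$. If $Y'$ is the envelope of other data $(\xi',L',U')$, and $0\le\zeta\in L_G^\beta(\Omega_T)$ dominates $\xi-\xi'$, $\sup_t(L_t-L_t')$ and $\sup_t(U_t-U'_t)$, then
\begin{equation}\label{stab}
Y\le Y'+R(\zeta).
\end{equation}
\end{theorem}

In particular, any solution equals the envelope. Our main result says when there is one.

\begin{theorem}\label{main}
Assume (H1)--(H3), and let $Y$ be the envelope. The following are equivalent.
\begin{description}
\item[(a)] There is an ASC solution of some order $p\in(2,\beta]$.
\item[(b)] There is a solution of some order $p\in(2,\beta]$.
\item[(c)] For some $p\in(2,\beta]$, there is a supersolution $I\in\I^p$ with $I\le U$.
\item[(d)] For some $p\in(2,\beta]$, there is $I\in\I^p$ with $Y\le I\le U$.
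\end{description}
If (d) holds with exponent $p$, then $Y$ is the unique solution and the unique ASC solution of each order $\alpha\in[2,p)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $U\in S_G^\beta$. A solution of order greater than $2$ exists for all $(\xi,L)$ satisfying (H3) if and only if $U\in\I^p$ for some $p>2$.
\end{corollary}

Indeed, one takes $I=U$ in one direction and $L=U$ in the other. The two theorems will follow from four lemmas.

\begin{lemma}\label{comp}
Let $X^1,X^2\in\I^2$ and $D=X^1-X^2$. If $D_T\le0$ and $\int D^+d(A^{X^2}-A^{X^1})$ is a $G$-submartingale, then $D\le0$. In particular, every subsolution lies below every supersolution.
\end{lemma}
\begin{proof}
Let $\mu=2\kappa+\kappa^2/\us^2$, $e_t=e^{\mu(t-T)}$ and $\hat Z=Z^{X^1}-Z^{X^2}$. By Lemma \ref{int}(ii), the process $N=\int eD^+d(A^{X^2}-A^{X^1})$ is a $G$-submartingale. Apply It\^o's formula to $e_t(D_t^+)^2$ under each $P$. Since
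\[
2\kappa D^+(D^++|\hat Z|)\le\mu(D^+)^2+\us^2\hat Z^2\mathbf 1_{\{D>0\}},
\]
we get
\[
e_t(D_t^+)^2+2(N_T-N_t)+2\int_t^Te_sD_s^+\hat Z_sdB_s\le0 .
\]
The stochastic integral has mean zero under each $P$. Hence
\[
0\ge\E\big[e_t(D_t^+)^2+2\E_t[N_T-N_t]\big]\ge e_t\E[(D_t^+)^2],
\]
and $D\le0$.

If $X^1$ is a subsolution and $X^2$ a supersolution, then $D^+\le(X^1-L)^+$ and $D^+\le(U-X^2)^+$. So $-\int D^+dA^{X^1}$ is a $G$-submartingale by Lemma \ref{int}(ii), and $\int D^+dA^{X^2}$ is nondecreasing. The first part applies.
\end{proof}

\begin{lemma}\label{shift}
Let $X\in\I^2$ and $R=R(\zeta)$, where $0\le\zeta\in L_G^p(\Omega_T)$ and $p>2$. Then
\begin{equation}\label{dom}
dA^{X-R}\le dA^X\le dA^{X+R}.
\end{equation}
Suppose that $\zeta$ dominates $\xi-\xi'$, $\sup_t(L_t-L'_t)$ and $\sup_t(U_t-U_t')$. If $X$ is a supersolution for $(\xi',L',U')$, then $X+R$ is one for $(\xi,L,U)$. If $X$ is a subsolution for $(\xi,L,U)$, then $X-R$ is one for $(\xi',L',U')$.
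\end{lemma}
\begin{proof}
We have $dR=-\kappa(R+|Z^R|)dt+Z^RdB+dK^R$ with $K^R$ nonincreasing. Therefore
\[
dA^{X\pm R}-dA^X=dF(X,Z^X)-dF(X\pm R,Z^X\pm Z^R)\pm\big(\kappa(R+|Z^R|)dt-dK^R\big),
\]
which gives \eqref{dom}. By \eqref{R}, $L\le L'+R$ and $U\le U'+R$. In the first case, $X+R\ge L$ and $(U-X-R)^+\le(U'-X)^+$. In the second, $X-R\le U'$ and $(X-R-L')^+\le(X-L)^+$. Both claims now follow from \eqref{dom} and Lemma \ref{int}(ii).
\end{proof}

We next construct the barriers. For $X\in S_G^\beta$, $\gamma\in H_G^\beta$ and $n\ge1$, put
\[
W=X+F(X,\gamma)-\int_0^\cdot\gamma_sdB_s,\qquad \rho_n(X,\gamma)=w_{1/n}(W),\qquad b^n(X,\gamma)=|\dot W^{1/n}|+\kappa|W^{1/n}-W| .
\]
By Lemma \ref{uc}, $\|\rho_n(X,\gamma)\|_\beta\to0$. If $X\in\I^\beta$ and $\gamma=Z^X$, then $W=X_0-A^X$, and \eqref{avg} gives
\begin{equation}\label{cap}
\int_0^Tb^n_t(X,Z^X)dt\le(1+\kappa T)|A^X|_T .
\end{equation}

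\begin{lemma}\label{barrier}
Let $\gamma\in H_G^\beta$, and let $y$ solve \eqref{pen} with a cap $c\ge b^n(U,\gamma)$. Put
\[
\zeta=\sup_t\max\{L_t-y_t,\ y_t-U_t,\ 0\}.
\]
Then $y-R(\zeta)$ is a subsolution and $y+R(\zeta)$ is a supersolution. For $2\le\alpha<\beta$,
\begin{equation}\label{over}
\|\zeta\|_\alpha+\|R(\zeta)\|_{S^\alpha}\le C\big(\|\rho_m(L,0)\|_\beta+\|\rho_n(U,\gamma)\|_\beta\big),
\end{equation}
where $C$ does not depend on $m$, $n$, $c$, $\gamma$.
\end{lemma}
\begin{proof}
We have
\[
-\int(y-L)^+dA^y=\int(y-L)^+d(A^-+K),\qquad \int(U-y)^+dA^y=\int(U-y)^+d(A^+-K).
\]
By Lemma \ref{int}(i), $y$ is therefore a solution for $(\xi,L\wedge y,U\vee y)$. The first claim follows from Lemma \ref{shift}.

To bound $y-U$, let $W,\rho,b$ be the above quantities for $(U,\gamma,n)$, and set
\[
\Phi=U+W^{1/n}-W=W^{1/n}-F(U,\gamma)+\int_0^\cdot\gamma_sdB_s\in\I^\beta .
\]
Then $dA^\Phi=-\dot W^{1/n}dt+dF(U,\gamma)-dF(\Phi,\gamma)$, so $|dA^\Phi|\le b\,dt$. By \eqref{avg} and \eqref{R},
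\[
|\Phi-U|+b/n\le R',\qquad\text{where } R'=R((2+\kappa)\rho).
\]
Let $D=y-\Phi-R'$. Then $D_T\le0$. On $\{D>0\}$ we have $y>U+b/n$, so $dA^+=0$ and $dA^-\ge b\,dt$ there. Together with \eqref{dom}, this gives
\[
D^+d(A^{\Phi+R'}-A^y)\ge D^+dK .
\]
By Lemmas \ref{int}(i) and \ref{comp}, $y\le\Phi+R'\le U+2R'$.

To bound $L-y$, define $\Phi,b,R'$ in the same way from $(L,0,m)$, and let $D=\Phi-R'-y$. Again $D_T\le0$. On $\{D>0\}$ we have $y<L-b/m$, so $dA^-=0$ and $dA^+\ge b\,dt$ there. Hence
\[
D^+d(A^y-A^{\Phi-R'})\ge-D^+dK\ge0,
\]
and Lemma \ref{comp} gives $y\ge L-2R'$.

By \eqref{R}, these two bounds control $\|\zeta\|_q$ for every $q<\beta$. A second use of \eqref{R}, with $\alpha<q<\beta$, gives \eqref{over}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{envelope}]
Apply Lemma \ref{barrier} to $y^{m,n}$ with $\gamma=0$, and write $R^{m,n}=R(\zeta)$. By Lemma \ref{comp},
\[
|y^{m,n}-y^{m',n'}|\le R^{m,n}+R^{m',n'}.
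\]
By \eqref{over} and Lemma \ref{uc}, $y^{m,n}$ converges in $S_G^\alpha$ to some $Y$ as $m,n\to\infty$. Thus $Y$ is a limit of subsolutions and also a limit of supersolutions. Hence $L\le Y\le U$ and $Y_T=\xi$. By Lemma \ref{comp}, $Y$ lies between the two families, and no other process does.

In particular $|Y-y^{m,n}|\le R^{m,n}$. H\"older's inequality gives $\|w_\ve(F(X,0))\|_\beta\le C\ve^{1-1/\beta}$ for $X=L,U$, so \eqref{rate} follows from \eqref{over}. For \eqref{stab}, take supersolutions $X^j\to Y'$ for the primed data. Lemma \ref{shift} gives $Y\le X^j+R(\zeta)$.
\end{proof}

The same argument gives $|Y-y|\le R(\zeta)$ for every $y$ as in Lemma \ref{barrier}. So capped equations converge to the envelope too, and by \eqref{cap} their upward penalty $A^-$ is bounded when the upper obstacle is a semimartingale.

Under (d) we could take $I$ as the upper obstacle. But $A^-$ might then act where $Y=I<U$, which the Skorokhod condition forbids. We prevent this by tilting $I$ slightly towards $U$.

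\begin{lemma}\label{tilt}
Assume (d), and let $2\le\alpha<p$. For each $\ve\in(0,1]$ there are $y\in\I^\alpha$ and a random variable $\eta\ge0$ with the following properties.
\begin{description}
\item[(i)] $A^y=A^+-A^--K$, where $A^\pm\in\V^\alpha$ are nondecreasing, $K\in\V^\alpha$ is a nonincreasing $G$-martingale, and $\|A^-_T\|_\alpha$ is bounded uniformly in $\ve$.
\item[(ii)] $|y-Y|\le\eta$, and $\|\eta\|_\alpha\le C\|w_\ve(U)\|_\beta+\ve$.
\item[(iii)] $A^+$ increases only on $\{Y-L\le\eta\}$, and $A^-$ only on $\{U-Y\le\eta\}$.
\end{description}
\end{lemma}
\begin{proof}
Let $J_t=U^\ve_t+\sup_{s\le t}|U_s-U_s^\ve|$. By \eqref{avg}, $J-J_0\in\V^\beta$ and $U\le J\le U+2w_\ve(U)$. Choose $\lambda\in(0,1]$ with $\lambda\||J|_T\|_\beta\le1$, and put
\[
\tilde U=(1-\lambda)I+\lambda J\in\I^p .
\]
Then $\||A^{\tilde U}|_T\|_p$ is bounded uniformly in $\ve$, and
\[
Y\le I\le\tilde U\le U+2\lambda w_\ve(U).
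\]
The data $(\xi,L,\tilde U)$ satisfy (H3) with $p$ in place of $\beta$. Let $\tilde Y$ be their envelope. A subsolution for $(\xi,L,U)$ lies below $Y\le\tilde U$, so it is also a subsolution for $(\xi,L,\tilde U)$. Since $Y$ is a limit of such subsolutions, $Y\le\tilde Y$. Together with \eqref{stab}, this gives
\[
Y\le\tilde Y\le Y+2\lambda R(w_\ve(U)).
\]

Let $y$ solve \eqref{pen} for $(\xi,L,\tilde U)$, with $m=n$ and $c=b^n(\tilde U,Z^{\tilde U})$. Then (i) follows from \eqref{cap}. By \eqref{over}, we can fix $n$ so large that $\|y-\tilde Y\|_{S^\alpha}\le\lambda\ve$. Put
\[
\eta=2R(w_\ve(U))^*+\lambda^{-1}(y-\tilde Y)^*.
\]
Then $|y-Y|\le\lambda\eta$, and (ii) holds by \eqref{R}.

The process $A^+$ increases only where $y<L$, and there $Y-L\le Y-y\le\eta$. The process $A^-$ increases only where $y>\tilde U$, and there
\[
\lambda(U-Y)\le\lambda(J-Y)+(1-\lambda)(I-Y)=\tilde U-Y<y-Y\le\lambda\eta .
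\]
This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ be an ASC solution of order at least $2$. By Lemma \ref{int}(iii), the process $-\int(X-L)dA^X$ is the limit of $\int(X-L)d(A^{j,-}+K^j)$, and these are $G$-submartingales by Lemma \ref{int}(i). Likewise $\int(U-X)dA^X$ is the limit of the nondecreasing processes $\int(U-X)d(A^{j,+}-K^j)$. So $X$ is a solution, and (a) implies (b).

A solution is a supersolution below $U$, and every supersolution lies above $Y$. So (b) implies (c), and (c) implies (d).

Assume (d), and let $2\le\alpha<p$. Apply Lemma \ref{tilt} with $\ve=1/j$ to obtain $y^j,A^{j,\pm},K^j,\eta_j$. By Lemma \ref{uc}, $\|\eta_j\|_\alpha\to0$, so $y^j\to Y$ in $S_G^\alpha$. Lemma \ref{closed} shows that $Y\in\I^\alpha$, that $A^{y^j}\to A^Y$ in $S_G^\alpha$, and that $A_T^{j,+}-K_T^j$ is bounded in $L_G^\alpha$. Finally,
\[
\Big\|\int_0^T(Y-L)dA^{j,+}+\int_0^T(U-Y)dA^{j,-}\Big\|_{\alpha/2}\le\|\eta_j\|_\alpha\|A_T^{j,+}+A_T^{j,-}\|_\alpha\to0 .
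\]
Thus $Y$ is an ASC solution of order $\alpha$, and (a) holds. Uniqueness follows from Lemma \ref{comp}.
\end{proof}

\begin{remark}
Consider an upper obstacle alone, with the first condition of \eqref{MS} replaced by the requirement that $-A$ be a $G$-submartingale (compare \cite{LP}). If $X^1,X^2\in\I^2$ solve this problem, Lemma \ref{int}(i) shows that both are solutions for $L=X^1\wedge X^2$. So they coincide, and in $\I^2$ the largest solution is the only one.
\end{remark}

We close the section by identifying the envelope with the value of a game, whether or not it is a solution. For uniformly continuous payoffs and no generator, such games are studied in \cite{NZ,BY}.

Let $\mathcal P_M\subset\mathcal P$ consist of the laws of It\^o integrals of $[\us,\os]$-valued processes adapted to a Brownian filtration. It also represents $\E$ on $L_G^1$ \cite{DHP}, and its elements have the martingale representation property \cite{STZ}. Stopping times are bounded by $T$ and refer to the canonical filtration completed by the polar sets. For $P\in\mathcal P_M$, let $\mathcal E^P_\tau[\zeta]$ be the initial value of the classical BSDE under $P$ on $[0,\tau]$, with driver $dF$ and terminal value $\zeta$. Put
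\[
\Pi(\theta,\tau)=L_\theta\mathbf 1_{\{\theta\le\tau,\,\theta<T\}}+U_\tau\mathbf 1_{\{\tau<\theta\}}+\xi\mathbf 1_{\{\theta=\tau=T\}} .
\]

\begin{theorem}
Under (H1)--(H3),
\[
Y_0=\inf_\tau\sup_{P\in\mathcal P_M}\sup_\theta\mathcal E^P_{\theta\wedge\tau}[\Pi(\theta,\tau)]=\sup_{P\in\mathcal P_M}\sup_\theta\inf_\tau\mathcal E^P_{\theta\wedge\tau}[\Pi(\theta,\tau)].
\]
\end{theorem}
\begin{proof}
Let $y=y^{n,n}$, and let $\zeta$ be as in Lemma \ref{barrier}. We use the classical comparison and $L^2$ stability theorems, whose constants do not depend on $P$ or on the stopping time.

Let $\hat\tau=\inf\{t:y_t\ge U_t\}\wedge T$. On $[0,\hat\tau]$ the process $A^y=A^+-K$ is nondecreasing, and $y_{\theta\wedge\hat\tau}\ge\Pi(\theta,\hat\tau)-\zeta$. Hence, for all $P$ and $\theta$,
\[
y_0\ge\mathcal E^P_{\theta\wedge\hat\tau}[\Pi(\theta,\hat\tau)]-C\|\zeta\|_2 .
\]
Let $\hat\theta=\inf\{t:y_t\le L_t\}\wedge T$. On $[0,\hat\theta]$ we have $A^y=-A^--K$, and $y_{\hat\theta\wedge\tau}\le\Pi(\hat\theta,\tau)+\zeta$. Hence, for all $P$ and $\tau$,
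\[
y_0\le\mathcal E^P_{\hat\theta\wedge\tau}[\Pi(\hat\theta,\tau)]+C\|\zeta\|_2+CE_P[K_T^2]^{1/2}.
\]
Since $\E[K_T]=0$, $K_T\le0$ and $\|K_T\|_\alpha<\infty$ for some $\alpha>2$, H\"older's inequality gives $\inf_{P\in\mathcal P_M}E_P[K_T^2]=0$, as in the proof of \cite[Lemma 3.4]{LPS}. So the upper value is at most $y_0+C\|\zeta\|_2$, and the lower value is at least $y_0-C\|\zeta\|_2$. Let $n\to\infty$.
\end{proof}

\section{Markovian obstacles and related PDEs}
In this section $\us<\os$ and $U_t=h(t,B_t)$. For a nonincreasing function $\ell:(0,\infty)\to[1,\infty)$, define
\[
\|h\|_\ell=\sup|h|+\sup|\partial_xh|+\sup\frac{|h(t,x)-h(s,x)|}{|t-s|\,\ell(|t-s|)}+\sup\frac{|\partial_xh(t,x)-\partial_xh(t,x')|}{|x-x'|\,\ell(|x-x'|)} .
\]
A bounded $\ell$ gives the parabolic class $C^{1,1}$. For $a\in[\us^2,\os^2]$, let $P_a$ be the law of Brownian motion with variance $a$.

\begin{theorem}\label{markov}
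(i) If $\ell$ is bounded and $\|h\|_\ell<\infty$, a solution exists for all $f,g,\xi,L$ satisfying (H1)--(H3).

(ii) If $\ell$ is unbounded, there is $h$ with $\|h\|_\ell\le1$ such that, for
\[
f=g=0,\qquad L\equiv-3,\qquad\xi=U_T,
\]
the envelope is $U$, and $U$ is not a $P_a$-semimartingale on any nondegenerate interval, for any $a\in[\us^2,\os^2]$. In particular there is no solution and no ASC solution, although $L<-2<U$.
\end{theorem}

Part (i) follows from Corollary \ref{cor} and the next lemma. Since $\I^p$ is a vector space, the lemma also covers the callable put $h=(k-x)^++\delta$.

\begin{lemma}
Let $h$ be uniformly continuous. Suppose that, for some $M\ge0$, $h-Mt$ is nonincreasing in $t$ and $h-Mx^2$ is concave in $x$. Then $h(\cdot,B)\in\I^p$ for every $p\ge2$.
\end{lemma}
\begin{proof}
Extend $h$ to be constant in time outside $[0,T]$, and mollify. We obtain smooth functions $h^j\to h$ uniformly, with bounded derivatives, $\partial_th^j\le M$ and $\partial_{xx}h^j\le2M$. Take $F=0$ and $X^j=h^j(\cdot,B)$. By It\^o's formula, $A^{X^j}_t+M(1+\os^2)t$ is nondecreasing. So Lemma \ref{closed} applies.
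\end{proof}

For (ii) we construct a very irregular subsolution of the $G$-heat equation. Pham and Zhang \cite{PZ} observed that the size of a $G$-submartingale does not control its variation. Our construction is a parabolic version of the arrays of bumps in \cite{ASS}. It relies on the anomalous decay known for Barenblatt's equation \cite{KPV}, which we prove in the form needed.

\begin{lemma}\label{bump}
There is $C_1$ with the following property. For every $N>0$ there are $s\in(0,\frac14]$ and a smooth function $v(t,x)$, $1$-periodic in each variable and zero for $t$ near the integers, such that
\[
\partial_tv+G(\partial_{xx}v)\ge-C_1,\qquad \pi:=-v(1-s,\cdot)\ge0,\qquad\int_0^1\pi(x)dx\ge N .
\]
\end{lemma}
\begin{proof}
Write $G(r)=\frac12(a_0r+a_1|r|)$ with $a_0,a_1>0$, and let $\mathcal L\phi=\frac12(a_0\phi''+y\phi'+\phi)$. The Gaussian $\phi_0(y)=e^{-y^2/(2a_0)}$ satisfies $\mathcal L\phi_0=0$ and $\phi_0''=a_0^{-2}(y^2-a_0)\phi_0$. Choose $\phi_1\in C_c^\infty(\mathbb R)$ with $\mathcal L\phi_1(\pm\sqrt{a_0})<0$, and put
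\[
\phi=\phi_0+\epsilon\phi_1,\qquad Q=\tfrac{a_1}2|\phi''|-\mathcal L\phi=\tfrac{a_1}2|\phi''|-\epsilon\mathcal L\phi_1 .
\]
For every $\epsilon>0$, $Q$ is positive on a fixed neighbourhood of $\pm\sqrt{a_0}$. For small $\epsilon$, we have $\phi>0$, and $Q$ is positive elsewhere too. Moreover $Q/\phi\to\infty$ at infinity. Hence $Q\ge(\nu-\frac12)\phi$ for some $\nu>\frac12$. The function $\psi(\tau,x)=\tau^{-\nu}\phi(x/\sqrt\tau)$ then satisfies
\[
\partial_\tau\psi+G(-\partial_{xx}\psi)=\tau^{-\nu-1}\big(Q-(\nu-\tfrac12)\phi\big)(x/\sqrt\tau)\ge0 .
\]

Take $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. Put $\Psi=\chi(\tau)\chi(x)\psi$ on $(0,1]\times[-\frac12,\frac12]$. Where $\tau\ge\frac14$ or $|x|\ge\frac14$, the function $\psi$ and its derivatives are bounded. Therefore $\partial_\tau\Psi+G(-\partial_{xx}\Psi)\ge-C_1$ for some $C_1\ge0$.

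Let $\vartheta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. On $[0,1)\times[-\frac12,\frac12]$ set
\[
v(t,x)=-\vartheta\big((1-t)/s\big)\Psi(1-t,x),
\]
and extend it periodically. Since $\vartheta'\Psi\ge0$ and $G$ is positively homogeneous, $\partial_tv+G(\partial_{xx}v)\ge-C_1$. Finally,
\[
\int_0^1\pi(x)dx\ge s^{1/2-\nu}\int_{-1/2}^{1/2}\phi(y)dy,
\]
which exceeds $N$ for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{markov}(ii)]
We use an elementary fact. If a function $u$ of one variable has Lipschitz constant at most $\Lambda$ and oscillation at most $\epsilon$, then
\begin{equation}\label{small}
\frac{|u(x)-u(x')|}{|x-x'|\,\ell(|x-x'|)}\le\max\Big\{\frac\Lambda{\ell(\sqrt\epsilon)},\sqrt\epsilon\Big\}.
\end{equation}
This follows by comparing $|x-x'|$ with $\sqrt\epsilon$. As $\ell$ is unbounded, the right-hand side tends to zero with $\epsilon$.

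Let $(J_k)_{k\ge1}$ list the open subintervals of $(0,T)$ with rational endpoints, each infinitely often. Starting from $h_0=0$, we construct bounded smooth functions $h_k$ with bounded derivatives, and $M_k$ disjoint intervals $[r_i,r_i']\subset J_k$. Writing
\[
\Delta_k(u)=\sum_{i=1}^{M_k}\big(u(r_i',B_{r_i'})-u(r_i,B_{r_i})\big),
\]
and $M_0=1$, we require that
\begin{gather}
\partial_th_k+G(\partial_{xx}h_k)\ge0,\qquad \|h_k-h_{k-1}\|_\ell\le2^{-k}\big/\max_{j<k}M_j,\label{ind1}\\
P_a\big(\Delta_k(h_k)\ge k\big)\ge\tfrac12\quad\text{for all }a\in[\us^2,\os^2].\label{ind2}
\end{gather}

\emph{Step 1. The perturbation.} Given $h_{k-1}$, let $\Lambda=C_1+\sup|\partial_th_{k-1}|+\os^2\sup|\partial_{xx}h_{k-1}|$. Choose $t_0$ and $\delta>0$ with $[t_0-\delta,t_0+2\delta]\subset J_k$. Let $q(t)$ be smooth, with $q(0)=0$ and $0\le q'\le\Lambda$, such that $q'=\Lambda$ on $[t_0,t_0+\delta]$ and $q'=0$ outside $[t_0-\delta,t_0+2\delta]$. By \eqref{small}, we can fix $\delta$ so small that $\|q\|_\ell$ is at most half the bound in \eqref{ind1}.

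Take $s,v,\pi$ from Lemma \ref{bump}, with $N$ to be chosen. For an integer $M_k$, let $\varrho^2=\delta/M_k$ and
\[
v_\varrho(t,x)=\varrho^2v\Big(\frac{t-t_0}{\varrho^2},\frac x\varrho\Big)\mathbf 1_{[t_0,t_0+\delta]}(t),\qquad h_k=h_{k-1}+q+v_\varrho .
\]
The first inequality of \eqref{ind1} holds on $[t_0,t_0+\delta]$ by the choice of $\Lambda$, and elsewhere because $q'\ge0$. For fixed $N$, the derivatives $\partial_tv_\varrho$ and $\partial_{xx}v_\varrho$ are bounded independently of $\varrho$, while $v_\varrho$ and $\partial_xv_\varrho$ tend to zero uniformly. By \eqref{small}, the second inequality of \eqref{ind1} holds for large $M_k$.

\emph{Step 2. The increments.} Put $r_i'=t_0+i\varrho^2$ and $r_i=r_i'-s\varrho^2$ for $1\le i\le M_k$, and $r_0=t_0$. Then
\[
\Delta_k(v_\varrho)=\varrho^2\sum_{i=1}^{M_k}\pi(B_{r_i}/\varrho).
\]
Under $P_a$, given the past up to $r_{i-1}$, the variable $B_{r_i}/\varrho$ is Gaussian with variance in $[\frac34\us^2,\os^2]$. Its density modulo $1$ is therefore at least some $c_0>0$ depending only on $G$. Subtracting conditional means, we find
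\[
\Delta_k(v_\varrho)\ge c_0\delta N+S,\qquad E_{P_a}[S^2]\le\varrho^2\delta\sup\pi^2,
\]
where $S$ is a sum of martingale differences. Also $\Delta_k(q)\ge0$. By It\^o's formula, $E_{P_a}[\Delta_k(h_{k-1})^2]\le C_k^2$ for a constant $C_k>0$ that depends neither on the intervals nor on $a$.

Choose $N$ with $c_0\delta N\ge k+1+2C_k$. Then take $M_k$ so large that \eqref{ind1} holds and $E_{P_a}[S^2]\le\frac14$. By Chebyshev's inequality, each of the events $\{S<-1\}$ and $\{\Delta_k(h_{k-1})<-2C_k\}$ has probability at most $\frac14$. This proves \eqref{ind2}.

\emph{Step 3. The limit.} Let $h=\lim h_k$. By \eqref{ind1}, $\|h\|_\ell\le1$ and $|\Delta_k(h)-\Delta_k(h_k)|\le2$. Thus
\[
P_a(\Delta_k(h)\ge k-2)\ge\tfrac12 .
\]
If $U$ were a $P_a$-semimartingale on an interval $J$, its elementary integrals over $J$ with integrands bounded by $1$ would be bounded in probability. But the variables $\Delta_k(h)$ with $J_k\subset J$ are such integrals, and there are infinitely many of them. This is a contradiction.

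It remains to find the envelope. For $U^k=h_k(\cdot,B)$, It\^o's formula gives
\[
-A^{U^k}=\int_0^\cdot\big(\partial_th_k+G(\partial_{xx}h_k)\big)dt+\Big(\frac12\int_0^\cdot\partial_{xx}h_k\,d\langle B\rangle-\int_0^\cdot G(\partial_{xx}h_k)dt\Big).
\]
The first term is nondecreasing and the second is a $G$-martingale \cite{P}. By Lemma \ref{int}(i), $U^k$ is a solution for $(U^k_T,-3,U^k)$, and so it is the envelope of these data. Since $h_k\to h$ uniformly, \eqref{stab} shows that the envelope of $(U_T,-3,U)$ is $U$. A solution would equal $U$ and would be a semimartingale under $P_a$.
\end{proof}

\begin{remark}
As a uniform limit of the $h_k$, the function $h$ satisfies $\partial_th+G(\partial_{xx}h)\ge0$ in the viscosity sense. So $u=h$ is a viscosity solution of the obstacle problem
\[
\max\big\{u-h,\ \min\{u+3,\,-\partial_tu-G(\partial_{xx}u)\}\big\}=0,\qquad u(T,\cdot)=h(T,\cdot).
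\]
For $\ell(r)=\log(e+1/r)$, $h$ is H\"older continuous of every exponent below one in $t$, and so is $\partial_xh$ in $x$. This solution of the PDE is represented by the envelope and by the game, but by no reflected $G$-BSDE with these data.
\end{remark}

\textbf{Conclusion}
Under $G$-expectation, the penalization scheme and the Dynkin game are well posed for all obstacles in $S_G^\beta(0,T)$. The reflected equation is solvable exactly when a supersolution stays below the upper obstacle, and this condition takes the place of Mokobodzki's. We have treated Lipschitz generators only. We do not know whether the same criterion holds for the quadratic generators of \cite{LLZ}.

\end{document}
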